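\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Representation Spaces of Weighted Algebras]{The Representation Spaces of Weighted Tensor and Hardy Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a sequence of operator-valued weights on a $W^*$-correspondence $E$. For weights that come from an admissible sequence, Muhly and Solel proved that the completely contractive representations of $\cT_+(E,Z)$ form a closed disc, and that the points of the open disc give ultraweakly continuous representations of $H^\infty(E,Z)$. We determine exactly which points of the closed disc do so. We then drop admissibility. For finite dimensional $E$ and arbitrary $Z$, we characterize the completely contractive representations by dilations to the weighted shift. For $E=\bC^d$, $d\geq2$, the sets that occur as representation spaces are precisely the bounded, circular, polynomially convex sets on which no nonzero polynomial vanishes. We identify all countable graphs, and all factors with separable predual, over which the analogous statement holds. It follows that the algebra of bounded noncommutative functions on any operator ball in two or more variables, the polydisc included, is completely isometrically the multiplier algebra of a reproducing kernel Hilbert space on that ball.
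\end{abstract}

\maketitle

\section{Introduction}

This paper continues the study of weighted tensor algebras begun by Paul Muhly and Baruch Solel in \cite{MS16}. Building on work of Vladimir M\"uller \cite{Mu} and Gelu Popescu \cite{Po10}, they attach to a $W^*$-correspondence $E$ and a weight sequence $Z$ a norm closed algebra $\cT_+(E,Z)$ and an ultraweakly closed algebra $H^\infty(E,Z)$. Their main result, \cite[Theorem 5.1]{MS16}, concerns the weights that are associated with an \emph{admissible} sequence $X$. It asserts that the completely contractive representations of $\cT_+(E,Z)$ are the points of certain closed discs $\overline{D(X,\sigma)}$, and that the points of the open discs are \emph{absolutely continuous}, i.e., extend ultraweakly continuously to $H^\infty(E,Z)$. Each assertion leaves a problem, and both problems are raised in \cite{MS16}. Which boundary points are absolutely continuous? And what replaces the discs when the weights are arbitrary?

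Without weights, the first problem was solved by Davidson, Li and Pitts \cite{DLP} for row isometries and by Muhly and Solel \cite{MS11} in general. For diagonal weights on $\bC^d$, Popescu obtained a functional calculus at the completely non-coisometric points \cite{Po10}, and he has since treated wider classes of diagonal weights \cite{Po24}. Interpolation and reproducing kernels for admissible weights are studied in \cite{Go} and \cite{BMS}, and the finite dimensional weak-$*$ continuous representations of function algebras on operator balls are found in \cite{SSSS}. Theorem \ref{thm:ac} solves the first problem for every correspondence and every admissible sequence: a point is absolutely continuous if and only if its completely positive map has enough bounded potentials. The statement is modeled on that of \cite{MS11}. The proof is short and does not use the unweighted theorem.

For the second problem, Theorem \ref{thm:model} gives a necessary and sufficient condition for complete contractivity that applies to all weights on a finite dimensional correspondence. One might hope that the resulting sets still resemble discs. Our principal result, Theorem \ref{thm:main}, shows that they need have no structure beyond four evident properties. When $E=\bC^d$, $d\ge2$, \emph{every} set with these properties is the representation space of a weighted tensor algebra. Thus the noncommutative polydisc, the column ball, and the unit ball of any operator space of finite dimension at least two, all have weighted shifts as universal models. The unrestricted version of this statement, for all correspondences, is false, and we find its exact range in two classes. For countable graphs the answer is a pair of combinatorial conditions. For the correspondence $\bC^d\otimes M$ over a factor $M$, it is the injectivity of $M$ (Theorem \ref{thm:factor}).

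It is essential here that the weights are operators, as in \cite{MS16} and \cite{HS}, and not scalars attached to paths, as in \cite{KLP} and \cite{Po24}. Sampat and Shalit \cite[Section 2]{SS} raised the question whether the bounded noncommutative functions on an operator ball form the multiplier algebra of a reproducing kernel Hilbert space on the ball. They showed that for the polydisc there is no such space in which the monomials form an orthogonal basis. Theorem \ref{thm:mult} shows that, in two or more variables, there is always one in which the homogeneous components are orthogonal.

\section{Preliminaries}

Our conventions are those of \cite{MS16}. Thus $M$ is a $W^*$-algebra and $E$ is a full $W^*$-correspondence over $M$ with faithful left action $\varphi$. The left action on $E^{\otimes k}$ is $\varphi_k$, its commutant in $\mathcal L(E^{\otimes k})$ is $\varphi_k(M)^c$, and $\cF(E)$ is the Fock space. Representations are unital, and normal on $M$. Integrals in $t$ are taken over $[0,2\pi]$ with respect to normalized Lebesgue measure.

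We write $\cP$ for the algebraic direct sum of the $E^{\otimes k}$, $k\geq0$, with the tensor product as multiplication. Elements $F$ of $M_m(\cP)$, $m\ge1$, are \emph{matrix polynomials}, and $F_k$ denotes the part of $F$ of degree $k$.

A \emph{point} on a Hilbert space $H$ consists of a representation $\sigma$ of $M$ on $H$ and a bounded $M$-module map $\fz:E\otimes_\sigma H\to H$. We usually suppress $\sigma$. Put $\fz^{(0)}=I$, $\fz^{(k+1)}=\fz(I_E\otimes\fz^{(k)})$ and $L_\xi h=\xi\otimes h$. Then
\[
F(\fz):=\sum_k\fz^{(k)}L_{F_k}
\]
defines a representation $\sigma\times\fz$ of $\cP$, which we apply to matrices entrywise. We give $E^{\otimes k}$ its usual operator space structure, so that $\|F_k\|$ is the norm of the matrix $L_{F_k}$ when $\sigma$ is faithful. The completely bounded norm of $\xi\mapsto\xi(\fz)$ on $E$ is $\|\fz\|$; see \cite[Remark 3.6]{MS16}.

A \emph{weight sequence} is a bounded sequence of invertible operators $Z_k\in\varphi_k(M)^c$ with $Z_0=I$. Put $Z^{(0)}=I$ and $Z^{(k)}=Z_k(I_E\otimes Z^{(k-1)})$. The weighted shifts on $\cF(E)$ are determined by
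\begin{equation}\label{eq:W}
W_\xi Z^{(k)}\eta=Z^{(l+k)}(\xi\otimes\eta),\qquad\xi\in E^{\otimes l},\ \eta\in E^{\otimes k}.
\end{equation}
They give an injective homomorphism $F\mapsto W_F$ on $\cP$. The norm closure of its range is $\cT_+(E,Z)$ and the ultraweak closure is $H^\infty(E,Z)$. We set $\|F\|_Z:=\|W_F\|$ and
\[
\Omega_Z:=\{\fz\mid\|F(\fz)\|\le\|F\|_Z\text{ for all matrix polynomials }F\}.
\]
This is the space of completely contractive representations of $\cT_+(E,Z)$. Each representation $\pi$ of $M$ gives an \emph{induced point} $\fs\in\Omega_Z$ on $\cF(E)\otimes_\pi H_\pi$, with $F(\fs)=W_F\otimes I$. If $\pi$ is faithful, then $\|F(\fs)\|=\|F\|_Z$. The gauge group makes $e^{it}\fs$ unitarily equivalent to $\fs$. Its Ces\`aro means $\Sigma_n$ are complete contractions from $H^\infty(E,Z)$ into $\{W_F\mid F\in\cP\}$, and $\Sigma_n(A)\to A$ ultraweakly \cite[Section 7]{MS16}.

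\begin{rem}\label{rem:normal}
Let $\fz\in\Omega_Z$ and put $\omega_{x,y}(W_F)=\langle F(\fz)x,y\rangle$. Call $\omega_{x,y}$ \emph{normal} if it has an ultraweakly continuous extension to $H^\infty(E,Z)$. The Ces\`aro means show that passing to the extension preserves norms. Hence the pairs $(x,y)$ for which $\omega_{x,y}$ is normal form a closed set. If every $\omega_{x,y}$ is normal, then $\fz$ is absolutely continuous. Indeed, the weak limit of $(\sigma\times\fz)(\Sigma_n(A))$ then defines an ultraweakly continuous complete contraction, which is multiplicative because multiplication is separately continuous.
\end{rem}

A sequence $X=\{X_k\}_{k\ge1}$ of positive operators $X_k\in\varphi_k(M)^c$ is \emph{admissible} if $X_1$ is invertible and $\limsup\|X_k\|^{1/k}<\infty$. Let $R_0=I$ and
\[
R_k^2=\sum_{l\geq1}\ \sum_{i_1+\cdots+i_l=k}X_{i_1}\otimes\cdots\otimes X_{i_l}.
\]
A weight sequence is \emph{associated} with $X$ if $Z^{(k)*}Z^{(k)}=R_k^{-2}$ for all $k$. Write
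\[
\Phi_\fz(a)=\sum_{k\ge1}\fz^{(k)}(X_k\otimes a)\fz^{(k)*},\qquad a\in\sigma(M)'.
\]
The disc $D(X,\sigma)$ is defined by $\|\Phi_\fz(I)\|<1$, and its closure by $\Phi_\fz(I)\le I$.

\begin{thm}[{\cite[Theorem 5.1]{MS16}}]\label{thm:MS}
If $Z$ is associated with an admissible sequence $X$, then $\Omega_Z$ is the union of the closed discs $\overline{D(X,\sigma)}$, and the points of $D(X,\sigma)$ are absolutely continuous.
\end{thm}

\section{The Setting}

We begin by isolating the properties that $\Omega_Z$ has for every choice of weights. For a norm bounded class $S$ of points, put $\|F\|_S=\sup_{\fz\in S}\|F(\fz)\|$. The \emph{hull} of $S$ consists of the points $\fw$ with $\|F(\fw)\|\le\|F\|_S$ for all matrix polynomials $F$. It obeys the same norm bound as $S$.

\begin{defn}
A class $\Omega$ of points is a \emph{body} in case it is
\begin{enumerate}
\item \emph{bounded}: $\sup_{\fz\in\Omega}\|\fz\|<\infty$;
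\item \emph{circular}: $e^{it}\Omega=\Omega$ for all real $t$;
\item \emph{polynomially convex}: $\Omega$ is its own hull; and
\item \emph{nondegenerate}: for each $k\ge0$ there is a constant $C_k$ such that $\|F\|\le C_k\|F\|_\Omega$ for all matrices $F$ over $E^{\otimes k}$.
\end{enumerate}
\end{defn}

Nondegeneracy holds if $\Omega$ contains a ball $\{\|\fz\|\le\epsilon\}$, as one sees by evaluating at $\epsilon$ times an unweighted induced point. When $M$ and $E$ are finite dimensional, it says only that no nonzero polynomial vanishes on $\Omega$.

A body is closed under direct sums, direct integrals and compressions to semi-invariant subspaces. It satisfies $r\Omega\subseteq\Omega$ for $0\le r<1$, because
\begin{equation}\label{eq:poisson}
F(r\fy)=\int P_r(t)F(e^{it}\fy)\,dt,\qquad P_r(t)\ge\frac{1-r}{1+r},
\end{equation}
where $P_r$ is the classical Poisson kernel. On $M_m(M)$, $\|\cdot\|_\Omega$ is a $C^*$-norm, so $\|F_0\|=\|F_0\|_\Omega\le\|F\|_\Omega$. Consequently a body contains the point $0$ over every $\sigma$.

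\begin{prop}\label{prop:body}
For every weight sequence $Z$, $\Omega_Z$ is a body, and the points of $r\Omega_Z$, $0\le r<1$, are absolutely continuous. A body $\Omega$ equals $\Omega_Z$ if and only if $\|F\|_\Omega=\|F\|_Z$ for all matrix polynomials $F$.
\end{prop}

\begin{proof}
The class $\Omega_Z$ is the hull of the point induced by a faithful representation. This gives (1), (2), (3) and the last assertion. Restricting $W_F$ to the summand of degree zero gives (4), with $C_k=\|(Z^{(k)})^{-1}\|$. Finally, let $\fz\in\Omega_Z$ and let $W_{A_k}$ be the $k$th Fourier coefficient of $A\in H^\infty(E,Z)$. Each map $A\mapsto A_k(\fz)$ is an ultraweakly continuous contraction, so $A\mapsto\sum_kr^kA_k(\fz)$ is ultraweakly continuous. Now apply Remark \ref{rem:normal}.
\end{proof}

A body may have empty interior. The next lemma serves as a substitute for one.

\begin{lem}\label{lem:perturb}
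Let $\Omega$ be a body, let $0\le r<1$ and let $\fz\in r\Omega$. If $\fw$ is a point over the same representation of $M$ and
\[
2\sum_{k\ge1}C_k\|\fw^{(k)}-\fz^{(k)}\|\le\frac{1-r}{1+r},
\]
then $\fw\in\Omega$.
\end{lem}

\begin{proof}
Suppose $\|G\|_\Omega<1$ and put $G'=\left[\begin{smallmatrix}1&2G\\0&1\end{smallmatrix}\right]$. Since $\|G_0\|<1$, the element $a=\re G'_0$ is positive and invertible. Let
\[
F=1+a^{-1/2}(G'-G'_0)a^{-1/2}.
\]
At any point $\fy$, the operator $\re F(\fy)$ is congruent to $\re G'(\fy)$. Hence it is positive if and only if $\|G(\fy)\|\le1$.

For $\fy\in\Omega$, the function $\re F(e^{it}\fy)$ is therefore positive, and its integral is $I$. Since $F_k(\fy)=2\int e^{-ikt}\re F(e^{it}\fy)\,dt$ for $k\ge1$, we get $\|F_k\|_\Omega\le2$, and so $\|F_k\|\le2C_k$. The hypothesis now gives $\|F(\fw)-F(\fz)\|\le\frac{1-r}{1+r}$, while \eqref{eq:poisson} gives $\re F(\fz)\ge\frac{1-r}{1+r}I$. Thus $\re F(\fw)\ge0$ and $\|G(\fw)\|\le1$.
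\end{proof}

\section{Potentials and Absolute Continuity}

In this section $M$ and $E$ are arbitrary, $Z$ is associated with an admissible sequence $X$, and $\fz\in\overline{D(X,\sigma)}$ acts on $H$. Expanding the powers of $\Phi_\fz$ and rearranging positive terms, as in the proof of \cite[Theorem 4.5]{MS16}, one finds that for positive $a\in\sigma(M)'$,
\begin{equation}\label{eq:potential}
\sum_{n\ge0}\Phi_\fz^n(a)=\sum_{k\ge0}\fz^{(k)}(R_k^2\otimes a)\fz^{(k)*}
\end{equation}
as quadratic forms with values in $[0,\infty]$.

\begin{defn}
A positive $a\in\sigma(M)'$ is \emph{summable} if \eqref{eq:potential} is bounded. The sum is then the \emph{potential} of $a$. Borrowing a term from the theory of Markov operators, we call $\Phi_\fz$ \emph{transient} if no nonzero vector is annihilated by every summable operator.
\end{defn}

\begin{thm}\label{thm:ac}
The point $\fz$ is absolutely continuous if and only if $\Phi_\fz$ is transient. When $H$ is separable, this happens if and only if there is an injective positive $a\in\sigma(M)'$ with
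\[
\sum_{k\ge0}\fz^{(k)}(R_k^2\otimes a)\fz^{(k)*}\le I.
\]
\end{thm}

The theorem follows from a statement about individual vectors. The device of adding an induced representation to the given one comes from \cite{DLP}. The link between intertwiners and potentials goes back to Popescu and is developed in \cite{MS11}.

\begin{prop}\label{prop:vectors}
For $x\in H$ the following are equivalent.
\begin{enumerate}
\item $\omega_{x,x}$ is normal.
\item $x\in\Ran Q^{1/2}$ for some potential $Q$.
\item $x\in\Ran C$ for a bounded operator $C$ satisfying $CF(\fs)=F(\fz)C$, $F\in\cP$, for some induced point $\fs$.
\item $\omega_{x,y}$ is normal for every $y\in H$.
\end{enumerate}
\end{prop}

\begin{proof}
(1)$\Rightarrow$(2). Let $\fs$, on $K$, be induced by a faithful representation of infinite multiplicity. Every normal functional on $\mathcal L(\cF(E))$ is a vector functional on $K$. So there are $u,v\in K$ with $\langle F(\fz)x,x\rangle=\langle F(\fs)u,v\rangle$ for all $F\in\cP$. Put $\fy=\fz\oplus\fs$, let $\mathcal N$ be the closed invariant subspace generated by $x\oplus u$, and let $P$ be the projection onto $\mathcal N$. Then $P$ commutes with $M$, and
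\begin{equation}\label{eq:perp}
\mathcal N\perp x\oplus(-v).
\end{equation}

By Theorem \ref{thm:MS}, $\Phi_\fy(P)\le\Phi_\fy(I)\le I$. The range of $\Phi_\fy(P)$ lies in $\mathcal N$, by invariance. Therefore $\Phi_\fy(P)\le P$. It follows that $\Phi_\fy^n(P)$ decreases strongly to an operator $P_\infty\ge0$, and that
\[
G:=P-P_\infty=\sum_{n\ge0}\Phi_\fy^n(P-\Phi_\fy(P)).
\]
The operator $\Phi_\fs^n(I)$ is a positive contraction whose range lies in the degrees $\ge n$, so it tends strongly to $0$. As $P_\infty\le I_H\oplus\Phi_\fs^n(I)$ and $P_\infty\le P$, the range of $P_\infty$ lies in $\mathcal N\cap(H\oplus0)$. If $y\oplus0$ belongs to this space, then $y\perp x$ by \eqref{eq:perp}, so $y\oplus0\perp x\oplus u$. Hence $P_\infty(x\oplus u)=0$, that is, $G(x\oplus u)=x\oplus u$.

Let $J:H\to H\oplus K$ be the inclusion. Since $J^*\Phi_\fy(b)J=\Phi_\fz(J^*bJ)$, the operator $Q=J^*GJ$ is a potential. Moreover $x\in\Ran(J^*G^{1/2})=\Ran Q^{1/2}$.

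(2)$\Rightarrow$(3). Let $Q$ be the potential of $a$. Define $C$ on the summand $E^{\otimes k}\otimes_\sigma H$ of $\cF(E)\otimes_\sigma H$ to be $\fz^{(k)}((Z^{(k)})^{-1}\otimes a^{1/2})$. By \eqref{eq:potential}, $C$ is bounded and $CC^*=Q$, so $\Ran C=\Ran Q^{1/2}$. Since $C(Z^{(k)}\eta\otimes h)=\eta(\fz)a^{1/2}h$, the intertwining relation follows from \eqref{eq:W}.

(3)$\Rightarrow$(4). If $x=Cu$, then $\omega_{x,y}(W_F)=\langle(W_F\otimes I)u,C^*y\rangle$.

(4)$\Rightarrow$(1) is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ac}]
By Remark \ref{rem:normal}, the vectors satisfying (4) form a closed subspace $H_{ac}$, and $\fz$ is absolutely continuous exactly when $H_{ac}=H$. By (2), $H_{ac}^\perp$ is the common kernel of the potentials. The potential of $a$ has kernel $\bigcap_n\ker\Phi_\fz^n(a)$, and each $\Phi_\fz^n(a)$ is summable when $a$ is. So $H_{ac}^\perp$ is the common kernel of the summable operators.

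If this kernel is zero and $H$ is separable, then some sequence of summable operators $a_1,a_2,\ldots$ already has zero common kernel. Scale them so that their potentials are at most $I$, and take $a=\sum2^{-j}a_j$.
\end{proof}

\begin{rem}
The operator $I-\Phi_\fz(I)$ is always summable, with potential $I-\lim\Phi_\fz^n(I)$. So $\fz$ is absolutely continuous when this potential is injective. This recovers the open disc and the completely non-coisometric points. The theorem also decides the fully coisometric points, where $\Phi_\fz(I)=I$ and the Poisson kernel of \cite{MS16} vanishes. If $\dim H<\infty$, an injective $a$ is invertible, so $\fz$ is absolutely continuous if and only if $\Phi_\fz$ has spectral radius less than one.

Admissibility cannot be omitted from the equivalence of (3) and (4). For the Bergman weights on $M=E=\bC$, the Hardy algebra is the classical $H^\infty$, and the bilateral shift $U$ is absolutely continuous. But the powers of the Bergman shift $W$ tend strongly to zero, so $C(W\otimes I)=UC$ forces $C=0$.
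\end{rem}

\section{Dilations for Arbitrary Weights}

The Poisson kernel of \cite{MS16} exhibits each point of $D(X,\sigma)$ as the compression of an induced point to a co-invariant subspace. In finite dimensions, a version of this survives for all weights if semi-invariant subspaces are allowed. What is gained over Arveson's dilation theorem is that no representation of the weighted Toeplitz algebra other than an induced one is required.

\begin{thm}\label{thm:model}
Let $M$ and $E$ be finite dimensional, let $Z$ be any weight sequence, and let $\fz$ be a point on a separable space $H$. Then $\fz\in\Omega_Z$ if and only if for every $r\in(0,1)$ there are an induced point $\fs$ and an isometry $V$ such that
\[
F(r\fz)=V^*F(\fs)V,\qquad F\in\cP.
\]
\end{thm}

We use Voiculescu's theorem in the following form \cite[Theorem 4]{Ar}. Let $H$ and $K$ be separable, let $\mathcal A\subseteq B(K)$ be a separable unital $C^*$-algebra containing no nonzero compact operator, and let $\Psi:\mathcal A\to B(H)$ be unital and completely positive. Then there are isometries $V_n:H\to K$ with $\|V_n^*AV_n-\Psi(A)\|\to0$ for all $A\in\mathcal A$.

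\begin{proof}
Sufficiency follows on letting $r\to1$. Conversely, let $\fz\in\Omega_Z$, and let $\fs$, on a separable space $K$, be induced by a faithful $\pi$ of infinite multiplicity. Then $\fs$ is unitarily equivalent to each of its countable multiples. Arveson's extension theorem and Voiculescu's theorem give isometries $V_n$ with $V_n^*F(\fs)V_n\to F(\fz)$ in norm for each $F\in\cP$. For unitary $u\in M$ it follows that $\|u(\fs)V_n-V_n\sigma(u)\|\to0$, uniformly in $u$. Average $u(\fs)V_n\sigma(u)^*$ over the unitary group and take the isometric part in the polar decomposition. This changes $V_n$ by an amount tending to zero in norm, so we may assume that each $V_n$ is an $M$-module map.

For an $M$-module map $\tau:E^{\otimes k}\otimes_\sigma H\to H$, let $|\tau|_k$ be the infimum of $\frac12(\|A\|^2+\|B\|^2)$, or equivalently of $\|A\|\|B\|$, over all $M$-module maps $A,B:H\to K$ such that
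\[
\tau L_\xi=A^*\xi(\fs)B,\qquad\xi\in E^{\otimes k}.
\]
Take for $B$ an isometric module map into the summand of degree zero, and let $A^*$ be $\tau((Z^{(k)})^{-1}\otimes B^*)$ in degree $k$ and zero elsewhere. This shows that $|\tau|_k\le\|(Z^{(k)})^{-1}\|\|\tau\|$. Direct sums of factorizations show that $|\cdot|_k$ is a seminorm.

Put $\tau_{n,k}=V_n^*\fs^{(k)}(I\otimes V_n)$. Then $|\tau_{n,k}|_k\le1$. Since $E^{\otimes k}$ is finite dimensional, $\tau_{n,k}\to\fz^{(k)}$ in norm. Hence $|\fz^{(k)}-\tau_{n,k}|_k$ tends to zero with $n$ and is at most $2$. Let $c=\frac{1-r}{1+r}$. By dominated convergence, we may fix $n$ so that $\sum_{k\ge1}r^k|\fz^{(k)}-\tau_{n,k}|_k<c/2$. Choose module maps $A_k,B_k$ with
\[
r^k(\fz^{(k)}-\tau_{n,k})L_\xi=A_k^*\xi(\fs)B_k,\qquad b:=\sum_{k\ge1}(A_k^*A_k+B_k^*B_k)\le cI.
\]
Note that $b\in\sigma(M)'$. Let $V(t)$ be the column whose entries are
\[
(P_r(t)-c)^{1/2}V_n,\qquad V_n(cI-b)^{1/2},\qquad e^{ikt}A_k+B_k\quad(k\ge1).
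\]
The three kinds of entries contribute to $\int V(t)^*F(e^{it}\fs)^{(\infty)}V(t)\,dt$ the operators
\begin{gather*}
\sum_{k\ge0}r^kV_n^*F_k(\fs)V_n-c\,\sigma(F_0),\qquad(cI-b)\sigma(F_0),\\
b\,\sigma(F_0)+\sum_{k\ge1}A_k^*F_k(\fs)B_k,
\end{gather*}
respectively. Their sum is $F(r\fz)$. Taking $F=1$, we see that $h\mapsto V(\cdot)h$ is an isometry. The gauge group identifies $\int^\oplus e^{it}\fs\,dt$ with a multiple of $\fs$, which completes the proof.
\end{proof}

\section{Weights with Prescribed Representations}

We now ask for the converse of Proposition \ref{prop:body}. Let $\Gamma$ be a countable directed graph in which every vertex emits and receives at least one edge. Let $M$ be the algebra of bounded functions on the vertices, with minimal projections $p_v$, and let $E$ be the correspondence of $\Gamma$. Thus $p_vE^{\otimes k}p_w$ is the Hilbert space having as an orthonormal basis the paths of length $k$ from $w$ to $v$, and an element of $E^{\otimes k}$ is a bounded family of vectors, one from each Hilbert space $E^{\otimes k}p_w$. Paths are composed from right to left, and $p_w$ is the path of length zero at $w$. A point $\fz$ is determined by the operators $e(\fz)$, where $e$ runs over the edges, and $\|\fz\|^2=\|\sum_ee(\fz)e(\fz)^*\|$.

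Two conditions on $\Gamma$ are relevant.
\begin{quote}
\textbf{Condition I.} If there are paths of equal length from $v_1$ and $v_2$ to a common vertex, then there are paths of equal length from a common vertex to $v_1$ and $v_2$.
\end{quote}
\begin{quote}
\textbf{Condition II.} Every vertex is the endpoint of two distinct paths of equal length.
\end{quote}

\begin{thm}\label{thm:main}
Every body over $(M,E)$ equals $\Omega_Z$ for some weight sequence $Z$ if and only if $\Gamma$ satisfies Conditions I and II. In particular, this is so for $M=\bC$ and $E=\bC^d$, $2\le d\le\infty$.
\end{thm}

A strongly connected graph always satisfies Condition I. Indeed, if $\mu$ and $\nu$ are paths of equal length from $v_1$ and $v_2$ to $v$, and if $\alpha$ and $\beta$ lead from $v$ back to $v_1$ and $v_2$, then $\alpha\nu\beta$ and $\beta\mu\alpha$ have equal length. Such a graph satisfies Condition II unless it is a single cycle.

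The proof of sufficiency is a gliding hump argument. We choose countably many nilpotent points that compute $\|\cdot\|_\Omega$, and build an inner product on $\cP$ that nearly reproduces each of them in its own range of degrees. For the next three lemmas, fix a body $\Omega$ and assume both conditions.

\begin{defn}
Suppose that for each vertex $w$ we are given a point $\fy_w\in\Omega$ and a vector $h_w=p_wh_w$ in its space, with $\sup_w\|h_w\|<\infty$. The associated \emph{$\Omega$-form} is
\[
q(f)=\sum_k\|f_k(\fy_w)h_w\|^2=\int\|f(e^{it}\fy_w)h_w\|^2\,dt,\qquad f\in\cP p_w.
\]
For a column $f\in(\cP p_w)^m$, $q(f)$ is the sum of the values of $q$ on the entries.
\end{defn}

The integral formula and circularity give $q(Ff)\le\|F\|_\Omega^2\,q(f)$ for $F\in M_m(\cP)$. By taking direct sums, we see that a countable sum $q$ of positive multiples of $\Omega$-forms is an $\Omega$-form, provided $\sup_wq(p_w)<\infty$.

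Here is a first example. Compress the unweighted creation operators to $\bigoplus_{k\le N}E^{\otimes k}p_w$ and multiply them by $\epsilon>0$. By Lemma \ref{lem:perturb} with $\fz=0$, the resulting points lie in $\Omega$ once $\epsilon$ is small, independently of $w$. With $h_w=p_w$ we obtain the $\Omega$-form
\begin{equation}\label{eq:base}
b_N(f)=\sum_{k\le N}\epsilon^{2k}\|f_k\|^2,\qquad\epsilon=\epsilon(N).
\end{equation}

\begin{lem}\label{lem:weights}
Let $q$ be an $\Omega$-form. Suppose there are $c_k>0$ with $q(\xi)\ge c_k\|\xi\|^2$ for all $k$, all $w$ and all $\xi\in E^{\otimes k}p_w$. Then there is a weight sequence $Z$ such that, for $F\in M_m(\cP)$,
\[
\|F\|_Z^2=\sup_w\ \sup_{0\ne f\in(\cP p_w)^m}\frac{q(Ff)}{q(f)}\le\|F\|_\Omega^2.
\]
\end{lem}

\begin{proof}
The norms of the $h_w$ are bounded above and below, so we may normalize them to be $1$. Define $A_{k,w}\xi=\xi(\fy_w)h_w$ for $\xi\in E^{\otimes k}p_w$. These are left $M$-module maps, and $A_{k+1,w}=\fy_w(I_E\otimes A_{k,w})$. Let $\rho=\sup_{\fz\in\Omega}\|\fz\|$. The operators $A_{k,w}^*A_{k,w}$ are then the components of an element $B_k\in\varphi_k(M)^c$, and
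\[
B_0=I,\qquad B_k\ge c_kI,\qquad B_{k+1}\le\rho^2\,I_E\otimes B_k.
\]
Hence $Z_k=B_k^{1/2}(I_E\otimes B_{k-1}^{-1/2})$, $k\geq1$, defines a weight sequence with $\|Z_k\|\le\rho$ and $Z^{(k)}=B_k^{1/2}$. The map $f\mapsto\sum_kZ^{(k)}f_k$ carries $(\cP p_w,q)$ isometrically onto a dense subspace of $\cF(E)p_w$. By \eqref{eq:W}, it transforms left multiplication by $F$ into $W_F$. Since $\mathcal L(\cF(E))$ acts faithfully on $\bigoplus_w\cF(E)p_w$, the formula follows.
\end{proof}

Consider pairs $(v,k)$, where $v$ is a vertex and $k\in\mathbb Z$. Say that $(u,j)$ \emph{precedes} $(v,k)$ if there is a path of length $k-j$ from $u$ to $v$. Every path can be prolonged backwards, so Condition I implies that any two predecessors of a pair have a common predecessor. It follows that having a common predecessor is an equivalence relation. By induction, every finite subset of an equivalence class has a common predecessor.

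A point $\fz$ is \emph{graded} if its space is a finite direct sum of $M$-submodules $H_0,\ldots,H_N$ with $e(\fz)H_k\subseteq H_{k+1}$ for all edges $e$, where $H_{N+1}=0$. A \emph{test} is a pair $(\fz,x)$ such that
\begin{enumerate}
\item $\fz$ is a graded point on a space $H$, and $\fz\in r\Omega$ for some $r<1$;
\item the pairs $(v,k)$ with $p_vH_k\ne0$ are all equivalent; and
\item $x$ is a unit vector in some $H^m$ whose entries are finite sums of vectors from the spaces $p_vH_k$.
\end{enumerate}
The test \emph{detects} $F\in M_m(\cP)$ if $\|F(\fz)x\|>1$.

\begin{lem}\label{lem:tests}
There is a countable set of tests that detects every matrix polynomial $F$ with $\|F\|_\Omega>1$.
\end{lem}

\begin{proof}
Given such an $F$, choose $\fy\in\Omega$, $r<1$ and a unit vector $y$ with $\|F(r\fy)y\|>1$. Let $J$ be the truncated shift on $\bC^{N+1}$. The point $J\otimes\fy$, given by $\xi\mapsto J\otimes\xi(\fy)$, is graded. It lies in $\Omega$, being the compression of $\int^\oplus e^{it}\fy\,dt$ to a semi-invariant subspace. If $u_N$ is a constant unit vector, then $\|J^ku_N-u_N\|\to0$ as $N\to\infty$, for each $k$. So $\|F(rJ\otimes\fy)(u_N\otimes y)\|>1$ for large $N$.

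If there is an edge from $w$ to $v$, then $(w,k)$ is equivalent to $(v,k+1)$. A graded point is therefore the direct sum of its restrictions to the equivalence classes. On one summand of $rJ\otimes\fy$ the norm of $F$ exceeds $1$, and the vectors described in (3) are dense in the unit sphere of that summand. Thus some test detects $F$.

Now fix $m$ and $n$. The polynomials in $M_m(\cP)$ of degree at most $n$ with $\|F_k\|\le n$ for all $k$ form a compact metrizable space in the ultraweak topology, since $\Gamma$ is countable. Those detected by a given test form an open subset, because $F\mapsto F(\fz)x$ is weakly continuous. By Lindel\"of's theorem, countably many tests suffice for each $m$ and $n$.
\end{proof}

The next lemma is the place where branching is used. It makes all the vectors of a test into images of a single vector.

\begin{lem}\label{lem:graft}
Let $(\fz,x)$ be a test, with $x\in H^m$, and let $n\ge0$. There are an $\Omega$-form $q$, a vertex $w$ and a column $f\in(\cP p_w)^m$ such that
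\begin{enumerate}
\item $q$ vanishes in all sufficiently high degrees, and $q(p_v)\le1$ for all $v$;
\item $f$ has no terms of degree at most $n$; and
\item $q(Ff)=\|F(\fz)x\|^2$ for all $F\in M_m(\cP)$.
\end{enumerate}
If $M=\bC$ and $g\in\cP$ is nonzero and homogeneous, the entries of $f$ may be taken in $\cP g$.
\end{lem}

\begin{proof}
Choose nonzero vectors $h_i\in p_{v_i}H_{k_i}$, $1\le i\le l$, whose span contains the entries of $x$. Let $(u,j)$, with $j\le0$, precede every $(v_i,k_i)$, and let $\alpha_i$ be a path of length $k_i-j$ from $u$ to $v_i$. By Conditions I and II together, each vertex receives two distinct paths with the same length and the same origin. Concatenating such pairs, we find a vertex $w$ and distinct paths $\beta_1,\ldots,\beta_l$ from $w$ to $u$, all of one length $L>n$. Put $\mu_i=\alpha_i\beta_i$. Let $S$ be the finite set of proper initial segments of the $\mu_i$, including $p_w$. Since the $\beta_i$ are distinct, the $\mu_i$ are distinct and none of them lies in $S$.

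Form $\ell^2(S)\oplus H$. Place the basis vector $\delta_\nu$ at the endpoint of $\nu$ and give it degree $|\nu|$. Give $H_k$ degree $k-j+L$. Define a point $\mathfrak b$ by $e(\mathfrak b)H=0$ and
\[
e(\mathfrak b)\delta_\nu=\begin{cases}\delta_{e\nu},&e\nu\in S,\\h_i,&e\nu=\mu_i,\\0,&\text{otherwise.}\end{cases}
\]
The points $\fw=(0\oplus\fz)+\epsilon\mathfrak b$ are all graded with respect to this one decomposition, so their tensorial powers vanish beyond a fixed order. Also $0\oplus\fz\in r\Omega$. By Lemma \ref{lem:perturb}, we may fix $\epsilon>0$ so that $\fw\in\Omega$.

Let $q$ be the $\Omega$-form given by $\fw$ and $\delta:=\delta_{p_w}$ at $w$, and by zero vectors at the other vertices. Because $\fw$ is graded, (1) holds and $q(f)=\|f(\fw)\delta\|^2$. Since $\mu_i(\fw)\delta=\epsilon^{|\mu_i|}h_i$, there is a column $f$ of linear combinations of the $\mu_i$ with $f(\fw)\delta=x$. It satisfies (2). It satisfies (3) because $H$ is invariant for $\fw$ and the restriction of $\fw$ to $H$ is $\fz$.

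For the last assertion, let $\gamma$ be a word that occurs in $g$, and choose $\beta_i=\beta_i'\gamma$ with $|\beta_i'|\ge1$. Every other word of length $|\gamma|$ annihilates $\delta$, so $g(\fw)\delta$ is a nonzero multiple of $\gamma(\fw)\delta$. We may therefore build $f$ from the polynomials $\alpha_i\beta_i'g$ in place of the $\mu_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Sufficiency.} List the tests of Lemma \ref{lem:tests} as $(\fz_j,x_j)$, $j\ge1$, with each appearing infinitely often. Put $N_0=0$. Given $N_{j-1}$, apply Lemma \ref{lem:graft} to the $j$th test with $n=N_{j-1}$, obtaining a form $q_j'$ and a column $f^j$. Set
\begin{equation}\label{eq:stage}
q_j=q_j'+b_{N_{j-1}},
\end{equation}
and choose $N_j>N_{j-1}$ so that $q_j$ vanishes in all degrees above $N_j$. Then
\begin{equation}\label{eq:hump}
q_i(f^j)=0\quad(i<j),\qquad q_j(f^j)=1,\qquad q_j(Ff^j)\ge\|F(\fz_j)x_j\|^2.
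\end{equation}
Choose $\epsilon_i\in(0,2^{-i}]$ successively so that $\epsilon_iq_i(f^j)\le2^{-i}\epsilon_j$ for all $j<i$, and put $q=\sum_i\epsilon_iq_i$. This is an $\Omega$-form, and by \eqref{eq:base} it satisfies the hypothesis of Lemma \ref{lem:weights}. Let $Z$ be the resulting weight sequence, so that $\|F\|_Z\le\|F\|_\Omega$.

Suppose $\|F\|_\Omega>1$. For infinitely many $j$ the $j$th test detects $F$, and for these $j$, \eqref{eq:hump} gives
\[
q(Ff^j)\ge\epsilon_j,\qquad q(f^j)\le\epsilon_j+\sum_{i>j}2^{-i}\epsilon_j=(1+2^{-j})\epsilon_j.
\]
Hence $\|F\|_Z\ge1$. By scaling, $\|F\|_Z=\|F\|_\Omega$ for all $F$, and so $\Omega=\Omega_Z$.

\emph{Necessity of Condition I.} Let $\mu$ and $\nu$ be paths of length $k$ from $v_1$ and $v_2$ to $v$, and suppose no vertex has paths of equal length to $v_1$ and $v_2$. In particular $v_1\ne v_2$. For any $Z$, on each space $E^{\otimes n}p_w$ at least one of $W_\mu$ and $W_\nu$ vanishes. Both operators raise the degree by $k$, so
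\[
\|\mu+\nu\|_Z=\max\{\|\mu\|_Z,\|\nu\|_Z\}.
\]
Let $\Omega$ be the body defined by $\|\fz\|\le\sqrt{2k}$ and $\|e(\fz)\|\le1$ for all edges $e$. Then $\|\mu\|_\Omega$ and $\|\nu\|_\Omega$ are at most $1$. On the $\ell^2$-space of the vertices, represent each edge of $\mu$ or $\nu$ by the corresponding matrix unit, and every other edge by $0$. This point lies in $\Omega$ and shows that $\|\mu+\nu\|_\Omega\ge\sqrt2$. So $\Omega\ne\Omega_Z$.

\emph{Necessity of Condition II.} Suppose that exactly one path of each length ends at $v$. Let $e_2e_1$ be the one of length two, possibly with $e_1=e_2$, and let $u$ be its middle vertex. Consider the body
\[
\Omega=\{\fz\mid\|\fz\|\le1,\ \|e_2(\fz)e_1(\fz)\|\le\tfrac12\},
\]
and suppose $\Omega=\Omega_Z$. Exactly one path $\nu_n$ of each length $n$ ends at $u$. On $\bigoplus_w\cF(E)p_w$, the operator $D=W_{e_1}W_{e_1}^*+W_{e_2}^*W_{e_2}$ is supported on the span of the $\nu_n$ and preserves degrees. It is therefore diagonal, with entries $s_n^2+t_n^2$, where $s_n=\|W_{e_1}^*\nu_n\|\le1$ and $t_n=\|W_{e_2}\nu_n\|\le1$. Applying $W_{e_2}W_{e_1}$ to $W_{e_1}^*\nu_n$ shows that $s_nt_n\le\frac12$. Hence $s_n^2+t_n^2\le1+s_n^2t_n^2\le\frac54$. Arveson's extension theorem and the Schwarz inequality now give
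\begin{equation}\label{eq:five}
e_1(\fz)e_1(\fz)^*+e_2(\fz)^*e_2(\fz)\le\tfrac54I,\qquad\fz\in\Omega.
\end{equation}

On the other hand, take unit vectors $x,y\in\bC^2$ with $\langle x,y\rangle=\frac12$. Place the summands of $\bC\oplus\bC^2\oplus\bC$ at the three successive vertices of $e_2e_1$. Let $e_1$ map the first summand to the second by $1\mapsto x$, let $e_2$ map the second to the third by $\langle\cdot,y\rangle$, and let all other blocks be zero. This point lies in $\Omega$. On $\bC^2$, the left side of \eqref{eq:five} is $xx^*+yy^*$, which has norm $\frac32$. This is a contradiction.
\end{proof}

\section{Matricial Functions and Multipliers}

We give two applications to function theory. For the first, suppose $M$ and $E$ have separable preduals. A \emph{matricial function} assigns to each absolutely continuous point $\fz$ on a separable space an operator $f(\fz)$ on that space, in such a way that $Cf(\fz)=f(\fw)C$ whenever $C$ intertwines the representations given by $\fz$ and $\fw$. For admissible weights, the last theorem of \cite[Section 7]{MS16} shows that such an $f$ agrees with a Berezin transform on the open discs. Both restrictions can be removed by the familiar ampliation argument from the proof of the double commutant theorem; compare \cite{BS}.

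\begin{prop}
Let $Z$ be any weight sequence and let $f$ be a matricial function. There is an $A\in H^\infty(E,Z)$ such that $f(\fz)=(\sigma\times\fz)(A)$ at every point of the domain of $f$.
\end{prop}

\begin{proof}
Fix a point $\fs$ induced by a faithful representation on a separable space. Given $\fz$, let $\fy$ be the countable ampliation of $\fz\oplus\fs$. The restriction of $\fy$ to any invariant subspace is absolutely continuous, and the inclusion of that subspace is an intertwiner. Hence $f(\fy)$ is the ampliation of $f(\fz)\oplus f(\fs)$, and it preserves every invariant subspace of $\fy$. Applying this to cyclic subspaces, we obtain a net $F^\alpha$ in $\cP$ with $F^\alpha(\fz)\oplus F^\alpha(\fs)\to f(\fz)\oplus f(\fs)$ ultrastrongly. So $W_{F^\alpha}$ converges ultraweakly to the unique $A$ with $A\otimes I=f(\fs)$, which does not depend on $\fz$. Absolute continuity gives $f(\fz)=(\sigma\times\fz)(A)$.
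\end{proof}

For the second application, let $M=\bC$ and $E=\bC^d$, $2\le d<\infty$. By a \emph{balanced domain} we mean a norm bounded set $\bD=\bigsqcup_n\bD(n)$, closed under direct sums, in which each $\bD(n)$ is a nonempty open subset of $M_n(\bC)^d$ that is stable under scalars of modulus at most one. Every operator ball in the sense of \cite{SS} is an example. An \emph{nc function} on $\bD$ maps $\bD(n)$ to $M_n(\bC)$ and respects direct sums and similarities. The bounded ones form the operator algebra $H^\infty(\bD)$. They are holomorphic on each $\bD(n)$, and the homogeneous terms of their expansions at $0$ are given by elements of $\cP$ that do not depend on $n$ \cite[Chapter 7]{KVV}.

\begin{thm}\label{thm:mult}
For every balanced domain $\bD$ there are a weight sequence $Z$ and a Hilbert space $\mathcal H$ of nc functions on $\bD$, with bounded point evaluations, such that $\mathcal H$ is the orthogonal sum of the spaces of homogeneous polynomials and
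\[
H^\infty(\bD)=\operatorname{Mult}(\mathcal H)\cong H^\infty(E,Z).
\]
Here $\operatorname{Mult}(\mathcal H)$ is the algebra of left multipliers, the equality is completely isometric, and the isomorphism is a unitary equivalence.
\end{thm}

\begin{proof}
No nonzero free polynomial vanishes on an open set of tuples of every size, so the hull $\Omega$ of $\bD$ is a body. With volume and trace normalized, put
\[
\kappa_n(f)=\int_{\bD(n)}\operatorname{tr}\big(f(Y)^*f(Y)\big)\,dY.
\]
By circularity, this is the $\Omega$-form given by left multiplication by the coordinates on $L^2(\bD(n),M_n(\bC))$ and the constant function $I$.

Let $g_j$ be the standard polynomial of degree $2j$, evaluated at $2j$ distinct words of a common length. It is nonzero and homogeneous. By the Amitsur--Levitzki theorem, it vanishes on matrices of size at most $j$. Repeat the construction in the proof of Theorem \ref{thm:main} with two changes: take the entries of $f^j$ in $\cP g_j$, and, after $N_j$ has been chosen, add $\kappa_j$ to the form \eqref{eq:stage}. Since $\kappa_i(f^j)=0$ for $i\le j$, the relations \eqref{eq:hump} are unaffected. We obtain a form $q$ and a weight sequence $Z$ with $\|F\|_Z=\|F\|_{\bD}$ for all $F$, and now $q\ge\epsilon_n\kappa_n$ for all $n$.

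Let $\mathcal H$ be the completion of $(\cP,q)$, identified with $\cF(E)$ as in Lemma \ref{lem:weights}. Each element $\sum f_k$ of $\mathcal H$ converges in the Bergman space of $\bD(n)$, hence locally uniformly, for every $n$. So it defines an nc function, and point evaluations are bounded. If that function is zero, then each $f_k$ vanishes on $\bD$ and so is zero. Thus $\mathcal H$ is a space of functions.

Since point evaluations are bounded, a weak operator limit $A$ of multiplications by polynomials is multiplication by $A1$. Hence $H^\infty(E,Z)\subseteq\operatorname{Mult}(\mathcal H)$.

Next let $G$ be a matrix of multipliers, and let $M_G$ be its multiplication operator, which is bounded by the closed graph theorem. The entries of $G$ lie in $\mathcal H$, so the Ces\`aro means $G^n$ of $G$ are polynomials that converge to $G$ pointwise. The gauge group acts on $\mathcal H$ by rotation, so $M_{G^n}=\Sigma_n(M_G)$. It follows that $M_G$ is a matrix over $H^\infty(E,Z)$, and that
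\[
\|G\|_\infty\le\sup_n\|G^n\|_{\bD}=\sup_n\|G^n\|_Z\le\|M_G\|.
\]

Conversely, if $G$ is a matrix over $H^\infty(\bD)$, its Ces\`aro means are polynomials that converge to $G$ pointwise and satisfy $\|G^n\|_Z=\|G^n\|_{\bD}\le\|G\|_\infty$. Any weak cluster point of the operators $M_{G^n}$ is multiplication by $G$. So $G$ is a multiplier and $\|M_G\|\le\|G\|_\infty$.
\end{proof}

\section{Correspondences over Factors}

Conditions I and II express that $E$ branches enough. Over more general algebras there is also an analytic obstruction. Let $M$ be a factor with separable predual, and let $E=\bC^d\otimes M$, $2\le d<\infty$, with $M$ acting by multiplication on both sides. A point over $\sigma$ is then a $d$-tuple $T$ in $\sigma(M)'$. A polynomial is a finite sum $F=\sum a_\alpha\alpha$ over words $\alpha$ in letters $e_1,\ldots,e_d$, with $a_\alpha\in M$, and $F(T)=\sum\sigma(a_\alpha)T_\alpha$.

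We use the following consequence of the theorems of Effros and Lance \cite{EL} and Connes \cite{Co}. A factor $M\subseteq B(H)$ with separable predual is injective if and only if
\begin{equation}\label{eq:min}
\Big\|\sum a_iy_i\Big\|\le\Big\|\sum a_i\otimes y_i\Big\|_{\min},\qquad a_i\in M,\ y_i\in M',
\end{equation}
and in that case the product map on $M\otimes_{\min}M'$ is a faithful $*$-representation.

\begin{thm}\label{thm:factor}
Every body over $(M,\bC^d\otimes M)$ equals $\Omega_Z$ for some weight sequence $Z$ if and only if $M$ is injective.
\end{thm}

\begin{proof}
Since $M$ is a factor, $\varphi_k(M)^c=M_{d^k}(\bC)\otimes1$. So the weight sequences on $(M,E)$ are those on $(\bC,\bC^d)$, and $\|F\|_Z=\|\sum a_\alpha\otimes W_\alpha\|_{\min}$. For a body $\Omega$ and a matrix polynomial $F$, put
\[
\|F\|_\otimes=\sup_{T\in\Omega}\Big\|\sum a_\alpha\otimes T_\alpha\Big\|_{\min}.
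\]
The minimal tensor norm depends only on the operator space structures of the factors. Hence, if $\|\cdot\|_Z$ and $\|\cdot\|_\Omega$ agree on matrix polynomials with scalar coefficients, then $\|\cdot\|_Z=\|\cdot\|_\otimes$. Such a $Z$ exists, by Theorem \ref{thm:main} applied to the hull over $(\bC,\bC^d)$ of the tuples in $\Omega$. Therefore $\Omega$ is of the form $\Omega_Z$ if and only if $\|\cdot\|_\Omega=\|\cdot\|_\otimes$. When $M$ is injective, this equality holds point by point.

For the converse, take $a_1,\ldots,a_n\in M\subseteq B(H)$ and $y_1,\ldots,y_n\in M'$. On $H\otimes\bC^{n+1}$, with matrix units $u_{ij}$, $0\le i,j\le n$, put
\[
T_1=\sum_{i=1}^ny_i\otimes u_{i,i-1},\qquad T_2=\sum_{i=1}^nI\otimes u_{i,i-1},
\]
and let the remaining coordinates be zero. The word $\alpha_i=e_2^{n-i}e_1e_2^{i-1}$ has the value $y_i\otimes u_{n0}$ at $T$. Let $\Omega$ be the hull of the rotations of $T$ together with the ball of radius $\epsilon$. It is a body. For scalar matrices $c_i$,
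\[
\Big\|\sum c_i\alpha_i\Big\|_\Omega=\max\Big\{\Big\|\sum c_i\otimes y_i\Big\|,\ \epsilon^n\Big\|\sum c_i^*c_i\Big\|^{1/2}\Big\}.
\]
So if $\Omega$ is of the form $\Omega_Z$, the polynomial $F=\sum a_i\alpha_i$ satisfies
\[
\Big\|\sum a_iy_i\Big\|\le\|F\|_\Omega=\|F\|_\otimes\le\max\Big\{\Big\|\sum a_i\otimes y_i\Big\|_{\min},\ \epsilon^n\sum\|a_i\|\Big\}.
\]
Letting $\epsilon\to0$ gives \eqref{eq:min}.
\end{proof}

\begin{rem}
Two problems remain. We do not have a criterion for arbitrary $(M,E)$ that contains both Theorem \ref{thm:main} and Theorem \ref{thm:factor}. Nor have we characterized absolute continuity on the boundary for weights that are not admissible. By Theorem \ref{thm:mult}, the latter problem includes the description of the weak-$*$ continuous completely contractive representations of $H^\infty(\bD)$ for every balanced domain $\bD$.
\end{rem}

\begin{thebibliography}{99}

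\bibitem{Ar} W. Arveson, \emph{Notes on extensions of $C^*$-algebras}, Duke Math. J. 44 (1977), 329--355.

\bibitem{BMS} S. Barik, P. S. Muhly and B. Solel, \emph{Algebras, kernels and correspondences}, arXiv:2611.07700.

\bibitem{BS} D. P. Blecher and B. Solel, \emph{A double commutant theorem for operator algebras}, J. Operator Theory 51 (2004), 435--453.

\bibitem{Co} A. Connes, \emph{Classification of injective factors}, Ann. of Math. 104 (1976), 73--115.

\bibitem{DLP} K. R. Davidson, J. Li and D. R. Pitts, \emph{Absolutely continuous representations and a Kaplansky density theorem for free semigroup algebras}, J. Funct. Anal. 224 (2005), 160--191.

\bibitem{EL} E. G. Effros and E. C. Lance, \emph{Tensor products of operator algebras}, Adv. Math. 25 (1977), 1--34.

\bibitem{Go} J. R. Good, \emph{Interpolation and commutant lifting with weights}, arXiv:1608.04795.

\bibitem{HS} L. Helmer and B. Solel, \emph{Weighted Cuntz--Krieger algebras}, arXiv:2108.05601.

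\bibitem{KVV} D. S. Kaliuzhnyi-Verbovetskyi and V. Vinnikov, \emph{Foundations of Free Noncommutative Function Theory}, Math. Surveys Monogr. 199, Amer. Math. Soc., 2014.

\bibitem{KLP} D. W. Kribs, R. H. Levene and S. C. Power, \emph{Commutants of weighted shift directed graph operator algebras}, arXiv:1605.03758.

\bibitem{MS11} P. S. Muhly and B. Solel, \emph{Representations of Hardy algebras: absolute continuity, intertwiners, and superharmonic operators}, Integral Equations Operator Theory 70 (2011), 151--203; arXiv:1006.1398.

\bibitem{MS16} P. S. Muhly and B. Solel, \emph{Matricial function theory and weighted shifts}, Integral Equations Operator Theory 84 (2016), 501--553; arXiv:1507.02115.

\bibitem{Mu} V. M\"uller, \emph{Models for operators using weighted shifts}, J. Operator Theory 20 (1988), 3--20.

\bibitem{Po10} G. Popescu, \emph{Operator theory on noncommutative domains}, Mem. Amer. Math. Soc. 205 (2010), no. 964.

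\bibitem{Po24} G. Popescu, \emph{Noncommutative domains, universal operator models, and operator algebras}, I and II, arXiv:2404.09072 and arXiv:2404.09073.

\bibitem{SS} J. Sampat and O. M. Shalit, \emph{On the classification of function algebras on subvarieties of noncommutative operator balls}, arXiv:2310.03564.

\bibitem{SSSS} M. Scherer, O. M. Shalit, E. Shamovich and M. Suryawanshi, \emph{Isomorphisms and representations of noncommutative function algebras}, arXiv:2611.09389.

\end{thebibliography}

\end{document}
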